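\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\htp}{\simeq}
\newcommand{\iso}{\cong}

\begin{document}
\title[Exotic cotangent bundles by counting ranks]{Floer cohomology ranks and exotic symplectic structures on cotangent bundles of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A Lefschetz fibration describes a Liouville manifold by a list of Lagrangian spheres in the fibre, and changing a single entry of the list can destroy all the Lagrangian spheres in the total space. Maydanskiy and Seidel \cite{ms}, building on \cite{maydanskiy}, determined exactly when that happens in a family of fibrations which includes $T^*\!S^{n+1}$. This paper gives a simpler proof of their theorem, using only ordinary Floer cohomology of closed Lagrangian submanifolds.

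Write $E(M;V_1,\dots,V_r)$ for the total space of the Lefschetz fibration with fibre $M$ and vanishing cycles $(V_1,\dots,V_r)$. Fix $m,n \geq 2$, and let $M_m$ be the $(A_m)$ Milnor fibre of dimension $2n$. Mark the points $v_k = e^{2\pi i k/(m+1)} \in \C$, for $0 \leq k \leq m$. An embedded path $\delta$ which joins two marked points, and avoids the others, determines a Lagrangian sphere $S_\delta \subset M_m$. With $\delta_k = [v_{k-1},v_k]$, set
\[
E_\delta = E(M_m;S_{\delta_1},\dots,S_{\delta_m},S_\delta).
\]
Call $\delta$ {\em straight} if it is isotopic to a line segment $[v_k,v_l]$. There are $\frac12 m(m+1)$ straight isotopy classes.

\begin{theorem} \label{th:main}
If $\delta$ is straight, $E_\delta$ is Liouville isomorphic to $T^*\!S^{n+1}$. If not, $E_\delta$ contains no closed exact Lagrangian submanifold. In particular, it then contains no Lagrangian sphere, and is not symplectomorphic to $T^*\!S^{n+1}$.
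\end{theorem}

The idea is that a closed exact Lagrangian submanifold of the total space forces linear relations between Floer cohomology ranks in the fibre. In $M_m$, those ranks are geometric intersection numbers of paths, and the relations take the form
\[
2\,I(\delta,\eta_c) = I(\delta,\xi_c) + I(\delta,\xi_{c+1}).
\]
Here $\eta_c$ crosses the polygon spanned by the marked points and stops at $v_c$, while $\xi_c$ and $\xi_{c+1}$ run alongside it and pass $v_c$ on either side. A path which is not straight has to go around the outside of some vertex. In doing so, it meets $\xi_c$ and $\xi_{c+1}$ but misses $\eta_c$, which breaks the relation.

The proof in \cite{ms} goes through wrapped Floer cohomology of thimbles, a spectral sequence and the computation of its differential, twisted complexes over the Fukaya category, and Gabriel's theorem. None of these is needed here, and neither are gradings. Beyond the basic properties of Floer cohomology we quote two results about it, both also used in \cite{ms}: Seidel's long exact sequence \cite{seidel-les} and the rank formula of Khovanov and Seidel \cite{ks}.

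The geometric device in our argument is due to Seidel \cite[Section 18]{seidel-book}: in a double cover of the total space, a product of Dehn twists takes one lift of a closed Lagrangian submanifold to the other. He uses it, as do Biran and Cornea \cite{bc}, to decompose such a submanifold into thimbles in a derived Fukaya category. We reprove the geometric statement, by means of suspension (compare \cite{seidel-susp}), and do not use the decomposition theorems. What replaces them and the quiver theory is the short Lemma \ref{th:split}, together with the choice of the paths $\xi_c$, $\eta_c$. For an earlier use of the long exact sequence to count ranks, see Keating \cite{keating}.

The statement in \cite{ms} excludes only homologically nontrivial spheres. The stronger form above costs nothing extra, but we do not claim it as new, since it also follows from the vanishing of symplectic cohomology (see \cite[Section 2]{as} and \cite{bee}). For some of the $E_\delta$, Casals and Murphy \cite{cm} have a different proof, based on flexibility.

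Sections \ref{sec:lefschetz}--\ref{sec:identity} apply to arbitrary Lefschetz fibrations, and lead up to the rank identity. Section \ref{sec:milnor} introduces the Milnor fibres and deals with straight paths. Section \ref{sec:paths} contains the plane topology, and Section \ref{sec:main} finishes the proof.

\section{Lefschetz fibrations\label{sec:lefschetz}}

We start with some standard material. Lefschetz fibrations $\pi: E \rightarrow \C$ are exact, are products near infinity in the fibre direction, and have symplectic forms which are standard near the critical points and positive on horizontal planes. The symbol $\htp$ denotes exact isotopy. Vanishing paths run from a critical value to a base point $t$, and are straight near the critical value. Such a path $\gamma$ has a thimble $\Delta_\gamma$ and a vanishing cycle $V_\gamma \subset M = \pi^{-1}(t)$. We take the fibration to be a product over a neighbourhood of $t$, and order bases of vanishing cycles so that the total monodromy is $\tau_{V_1} \cdots \tau_{V_r}$.

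The following operations preserve $E(M;V_1,\dots,V_r)$ up to Liouville isomorphism (see \cite[Section 16]{seidel-book} and \cite[Section 1.2]{gp}):
\begin{itemize}
\item deformation of $M$ and of the $V_i$;
\item the {\em Hurwitz move} from $(V_i,V_{i+1})$ to $(\tau_{V_i}V_{i+1},V_i)$, which is a change of vanishing paths;
\item {\em stabilization}, in which one attaches a Weinstein handle to $M$ along the Legendrian boundary of a Lagrangian disc, and puts the union of that disc and the core at the start of the list.
\end{itemize}
The total space is built by inserting a local model near each $V_i$ into a product \cite[Section 16e]{seidel-book}. Hence, if we enlarge the fibre, or append more spheres to the list, the new total space contains a Liouville domain whose completion is the old one. That domain lies over a disc which contains only the old critical values. The backward Liouville flow moves any closed exact Lagrangian submanifold of the old total space into this domain, so such submanifolds survive both kinds of enlargement.

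The {\em suspension} of $\pi$ is the map
\[
\Pi: E \times \C \longrightarrow \C, \qquad \Pi(x,s) = \pi(x) + s^2.
\]
It has nondegenerate critical points, and the same critical values as $\pi$. Fix a small $\epsilon>0$. Let $\nu = d\kappa$ be a nonnegative two-form on the $s$-plane, standard near $0$ and supported in $\{|s|<\epsilon\}$, with $\kappa$ rotationally invariant. Equip $E \times \C$ with $\Omega = \omega_E + \nu = d(\theta_E + \kappa)$. This is symplectic on the smooth part of each fibre $F_z = \Pi^{-1}(z)$. Indeed, at $s = 0$ the tangent space is $\ker(D\pi) \oplus \C$. Elsewhere, $F_z$ is locally a graph over $E$, on which $\Omega$ is $\omega_E$ plus the pullback by $\pi$ of a nonnegative form.

Where $|s| \geq \epsilon$, the $s$-direction lies in the kernel of $\Omega$. Therefore:
\begin{equation} \label{eq:transport}
\text{in the region $|s| \geq \epsilon$, parallel transport for $\Pi$ keeps $x$ fixed.}
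\end{equation}
Where $|s| \leq \epsilon$, the point $\pi(x)$ stays close to the path along which we transport, and the product structure at infinity prevents $x$ from escaping in the fibre direction. So compact sets stay in compact sets, and Picard-Lefschetz theory applies to closed Lagrangian submanifolds of the fibres in the usual way (see \cite[Section 1]{seidel-les}, where $\Omega$ is only required to be nondegenerate along the fibres and near the critical points).

We will work in $F = F_t$. The projection $s: F \rightarrow \C$ is the pullback of $\pi$ by $s \mapsto t-s^2$. It is again a Lefschetz fibration with fibre $M$, so $F$ is exhausted by Liouville domains.

\begin{lemma} \label{th:double}
For any vanishing path $\gamma$, the doubled thimble
\[
\Sigma_\gamma = \{(x,s) \,:\, x \in \Delta_\gamma, \; s^2 = t - \pi(x)\} \subset F
\]
is Lagrangian isotopic to the vanishing cycle of $\Pi$ along $\gamma$.
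\end{lemma}

\begin{proof}
$\Sigma_\gamma$ is Lagrangian, because $\omega_E$ vanishes on $\Delta_\gamma$ and $s$ is confined to a curve. Stopping $\gamma$ at an intermediate point $z$ gives a Lagrangian sphere in $F_z$ in the same way. For $z$ near the critical value, this is the standard vanishing sphere of the quadratic local model. Transporting all these spheres along $\gamma$ to $F$ yields the isotopy.
\end{proof}

Let $D \subset \C$ be a closed disc whose boundary contains $t$ and avoids the critical values. Take a basis of vanishing paths $(\gamma_1,\dots,\gamma_r)$ in $D$ for the critical values lying there, and write $\Sigma_i = \Sigma_{\gamma_i}$.

\begin{lemma} \label{th:swap}
Let $K \subset E$ be a closed exact Lagrangian submanifold lying over the interior of $D$. For small $\epsilon$, its preimage in $F$ consists of two disjoint exact Lagrangian copies $K_\pm$ of $K$, and
\[
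\tau_{\Sigma_1} \cdots \tau_{\Sigma_r}(K_+) \htp K_-.
\]
\end{lemma}

\begin{proof}
Choose a smaller disc $D_0 \supset \pi(K)$, and $\epsilon$ such that $\mathrm{dist}(D_0,\partial D) > \epsilon^2$. For $z \in \partial D$, the function $\sqrt{z-u}$ of $u \in D_0$ has two branches. Each maps $D_0$ to a simply connected region in $\{|s|>\epsilon\}$, on which $\kappa$ is exact. Their graphs over $K$ are therefore disjoint exact Lagrangian submanifolds of $F_z$, and by \eqref{eq:transport} they are carried along by parallel transport. When $z$ goes once around $\partial D$, the square root changes sign, so the monodromy takes $K_+$ to $K_-$. By the Picard-Lefschetz theorem and Lemma \ref{th:double}, it acts as $\tau_{\Sigma_1} \cdots \tau_{\Sigma_r}$ up to exact isotopy.
\end{proof}

\section{Floer cohomology\label{sec:floer}}

In this section, all Lagrangian submanifolds are closed and exact. Floer cohomology is ungraded and has coefficients in $\Z/2$. Put $h(A,B) = \dim HF(A,B)$. This number is symmetric, is invariant under exact isotopy, and vanishes if $A \cap B = \emptyset$. Moreover, $h(A,A) = \dim H^*(A;\Z/2) > 0$.

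Say that a triple $(A,B,C)$ is {\em null} if the product
\[
HF(B,C) \otimes HF(A,B) \longrightarrow HF(A,C)
\]
is zero. Poincar\'e duality turns this product into a cyclically symmetric trilinear form, so being null is invariant under cyclic permutations of the triple.

For a Lagrangian sphere $S$, there is a long exact sequence
\begin{multline} \label{eq:les}
\cdots \rightarrow HF(S,B) \otimes HF(A,S) \longrightarrow HF(A,B) \\ \longrightarrow HF(A,\tau_S B) \rightarrow \cdots
\end{multline}
whose first map is the product \cite[Theorem 1 and remark (iv) after it]{seidel-les}. In particular,
\begin{equation} \label{eq:null}
(A,S,B) \text{ is null} \iff h(A,\tau_S B) = h(A,B) + h(A,S)\,h(S,B).
\end{equation}
Note that a triple is null whenever one of the three groups in its product vanishes.

\begin{lemma} \label{th:split}
Let $S,S'$ be Lagrangian spheres. If $(P,S,S')$ is null and $h(P,\tau_S N) = 0$, then
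\[
h(P,\tau_{S'}^{-1}N) = h(P,S)\,h(S,N) + h(P,S')\,h(S',N).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:les}, the product $HF(S,N) \otimes HF(P,S) \rightarrow HF(P,N)$ is an isomorphism. So $h(P,N) = h(P,S)h(S,N)$, and $HF(P,N)$ is spanned by products $ba$ with $a \in HF(P,S)$ and $b \in HF(S,N)$. For any $b' \in HF(N,S')$ we have $b'(ba) = (b'b)a = 0$, since $(P,S,S')$ is null. Thus $(P,N,S')$ is null, and hence so is $(N,S',P)$. Now \eqref{eq:null} gives
\[
h(P,\tau_{S'}^{-1}N) = h(N,\tau_{S'}P) = h(N,P) + h(N,S')\,h(S',P). \qedhere
\]
\end{proof}

We also need the familiar comparison between Floer cohomology in $F$ and in $M$.

\begin{lemma} \label{th:fibre}
If two vanishing paths $\gamma,\gamma'$ meet only at $t$, and arrive there from different directions, then $h(\Sigma_\gamma,\Sigma_{\gamma'}) = h(V_\gamma,V_{\gamma'})$.
\end{lemma}

\begin{proof}
The two spheres project to arcs in the $s$-plane which meet only at $0$, and cross transversally there. Near $s = 0$, $F$ is the product of $M$ and a disc, and each sphere is the product of its vanishing cycle and its arc. Make the intersection transverse by applying to one sphere the flow of $\chi(s)H$, where $H$ is a small generic function on $M$, and $\chi$ is a cutoff function equal to $1$ near $0$. This does not change the projection near $0$, and only thickens it slightly elsewhere.

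Use almost complex structures which make $s$ holomorphic, and which are products near $s = 0$. A Floer strip then projects to a holomorphic function which tends to $0$ at both ends. If that function is not constant, the open mapping theorem shows that it misses the unbounded component of the complement of the two projections. That component includes all four sectors at $0$, so the function maps an open set into the two arcs, which is impossible. Hence all strips lie in the fibre $\{s = 0\} = M$. Their linearized operators are the direct sums of those in $M$ and of the $\bar\partial$-operator on a strip with boundary values in two transverse lines. The latter is invertible, so strips which are regular in $M$ are regular in $F$, and the two Floer complexes agree.
\end{proof}

\section{A rank identity\label{sec:identity}}

We now combine the previous results into a statement which only involves Floer cohomology in the fibre.

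\begin{proposition} \label{th:identity}
Suppose that $E(M;V_1,\dots,V_r)$ contains a closed exact Lagrangian submanifold, and let $\mathcal{L}$ be a finite set of Lagrangian spheres in $M$. Then there are integers $w_1,\dots,w_r$, not all zero, with the following property. If $L \in \mathcal{L}$ and $1 \leq c \leq r-2$ satisfy
\begin{align}
& h(L,V_i) = 0 \quad \text{for all $i \notin \{c,c+1,r\}$}, \label{eq:a} \\
& h(L,\tau_{V_c}V_{c+1}) = h(L,V_{c+1}) + h(L,V_c)\,h(V_c,V_{c+1}), \label{eq:b}
\end{align}
then
\begin{equation} \label{eq:identity}
w_r\, h(L,V_r) = w_c\, h(L,V_c) + w_{c+1}\, h(L,V_{c+1}).
\end{equation}
\end{proposition}

\begin{proof}
Append the spheres in $\mathcal{L}$ to the list of vanishing cycles. The resulting total space contains a closed exact Lagrangian submanifold $K$ as in Lemma \ref{th:swap}, where $D$ contains the first $r$ vanishing paths and meets the additional ones only at $t$. In $F$, define
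\[
K_{r+1} = K_+, \qquad K_i = \tau_{\Sigma_i}K_{i+1}, \qquad w_i = h(\Sigma_i,K_{i+1}) = h(\Sigma_i,K_i).
\]
The last equality holds because $\tau_{\Sigma_i}$ preserves $\Sigma_i$. By Lemma \ref{th:swap}, $K_1 \htp K_-$. If all the $w_i$ were zero, \eqref{eq:les} would give $h(K_+,K_+) = h(K_+,K_-) = 0$, which is false.

Let $P$ be the doubled thimble for the path with vanishing cycle $L$. It is disjoint from $K_\pm$, so $h(P,K_{r+1}) = h(P,K_1) = 0$. By Lemma \ref{th:fibre}, $h(P,\Sigma_i) = h(L,V_i)$ for all $i$. The sequence \eqref{eq:les} now shows that $h(P,K_r) = w_r h(L,V_r)$. In view of \eqref{eq:a}, it also shows that $h(P,K_i) = h(P,K_{i+1})$ for $i \notin \{c,c+1,r\}$. Working inwards from both ends, we obtain
\begin{equation} \label{eq:ends}
h(P,K_c) = 0, \qquad h(P,K_{c+2}) = w_r\, h(L,V_r).
\end{equation}

A Hurwitz move inside $D$ produces a vanishing path $\gamma$ with $V_\gamma \htp \tau_{V_c}V_{c+1}$. The same move for $\Pi$, together with Lemma \ref{th:double}, shows that $\Sigma_\gamma \htp \tau_{\Sigma_c}\Sigma_{c+1}$. Lemma \ref{th:fibre} therefore turns \eqref{eq:b} into
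\[
h(P,\tau_{\Sigma_c}\Sigma_{c+1}) = h(P,\Sigma_{c+1}) + h(P,\Sigma_c)\,h(\Sigma_c,\Sigma_{c+1}),
\]
which by \eqref{eq:null} says that $(P,\Sigma_c,\Sigma_{c+1})$ is null. Apply Lemma \ref{th:split} with $S = \Sigma_c$, $S' = \Sigma_{c+1}$ and $N = K_{c+1}$. Since $\tau_S N = K_c$ and $\tau_{S'}^{-1}N = K_{c+2}$, the first part of \eqref{eq:ends} supplies the remaining hypothesis, and the second part turns the conclusion into \eqref{eq:identity}.
\end{proof}

\section{$(A_m)$ Milnor fibres\label{sec:milnor}}

For a finite set $Q \subset \C$ of marked points, consider
\[
M_Q = \Big\{ x_1^2 + \cdots + x_n^2 + \prod_{q \in Q} (y-q) = 0 \Big\} \subset \C^{n+1}.
\]
Taking $Q = \{v_0,\dots,v_m\}$ gives $M_m$. The projection to $y$ is a Lefschetz fibration with fibre $T^*\!S^{n-1}$ and critical values $Q$, all of whose vanishing cycles are the zero-section. The sphere $S_\delta$ is the union of the thimbles over the two halves of $\delta$. In particular, if $B \subset \C$ is a disc, $M_Q$ is obtained from $M_{Q \cap B}$ by attaching one Weinstein handle for each marked point outside $B$, and this is compatible with the spheres $S_\delta$ for $\delta \subset B$.

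We quote two facts from \cite[Theorem 1.3 and Section 6]{ks}; for the second one, see also \cite[Section 16]{seidel-book}. First, for any two paths,
\begin{equation} \label{eq:ks}
h(S_\delta,S_{\delta'}) = 2\, I(\delta,\delta').
\end{equation}
Here $I$ is the least number of intersection points between transverse representatives of the isotopy classes, with common endpoints counted as $\frac12$. Paths without common endpoints realize that minimum if they bound no bigon free of marked points. Second, the Dehn twist along $S_\delta$ acts on these spheres as the right-handed half-twist along $\delta$ acts on paths. Writing $S_{jk}$ for the sphere over $[v_j,v_k]$, this gives
\begin{equation} \label{eq:triangle}
\tau_{S_{jk}}(S_{kl}) \htp S_{jl} \quad \text{if $v_j,v_k,v_l$ are in counterclockwise order.}
\end{equation}

\begin{lemma} \label{th:renumber}
Renumbering the vertices $v_k$ cyclically, while keeping $\delta$ fixed, does not change $E_\delta$ up to Liouville isomorphism.
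\end{lemma}

\begin{proof}
By \eqref{eq:triangle}, two Hurwitz moves take $(S_{0k},S_{k,k+1})$ first to $(S_{0,k+1},S_{0k})$, and then to $(S_{k,k+1},S_{0,k+1})$. Doing this for $k = 1,\dots,m-1$ changes $(S_{01},S_{12},\dots,S_{m-1,m})$ into $(S_{12},\dots,S_{m-1,m},S_{m0})$.
\end{proof}

\begin{lemma} \label{th:straight}
If $\delta$ is straight, $E_\delta$ is Liouville isomorphic to $T^*\!S^{n+1}$.
\end{lemma}

\begin{proof}
We allow $m = 1$ and use induction. For $m = 1$, the fibre is $T^*\!S^n$ and both vanishing cycles are the zero-section. This is the fibration described at the start of this section, one dimension higher and with two marked points, so its total space is the affine quadric $T^*\!S^{n+1}$.

For $m \geq 2$, use Lemma \ref{th:renumber} to arrange that $v_0$ is not an endpoint of the segment $\delta$. Let $B$ be a thin neighbourhood of the convex hull of $v_1,\dots,v_m$. It contains $\delta_2,\dots,\delta_m$ and $\delta$. The sphere $S_{\delta_1}$ is the union of a Lagrangian disc over $B$ and the core of the handle belonging to $v_0$. Hence our fibration is a stabilization of the one obtained by deleting $v_0$ and $\delta_1$. After deforming the remaining convex polygon into a regular one, we are in the case $m-1$.
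\end{proof}

\section{Intersection numbers\label{sec:paths}}

This section takes place entirely in the plane. Let $B$ be the closed disc of radius $2$ around the origin. We may assume that $\delta$ lies in its interior, and all isotopies of $\delta$ will stay there. Write $\delta_0 = [v_m,v_0]$ for the last side of the polygon. For $0 \leq j \leq m$, let $p_j$ be the midpoint of $\delta_j$, and introduce an additional marked point $q_j = 3p_j/|p_j|$. Define paths by rounding off the corners of
\begin{align*}
\xi_j &= [q_0,p_0] \cup [p_0,p_j] \cup [p_j,q_j], && 1 \leq j \leq m, \\
\eta_c &= [q_0,p_0] \cup [p_0,v_c], && 1 \leq c \leq m-1.
\end{align*}
These depend on the numbering of the vertices. For example, if $m = 2$ and $\delta$ goes from $v_0$ to $v_2$ around the outside of $v_1$, then $I(\delta,\xi_1) = I(\delta,\xi_2) = 1$, while $I(\delta,\eta_1) = 0$.

\begin{lemma} \label{th:paths}
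If $\delta$ is not straight, then after a cyclic renumbering of the vertices, there is a $c \in \{1,\dots,m-1\}$ such that
\begin{equation} \label{eq:strict}
2\,I(\delta,\eta_c) < I(\delta,\xi_c) + I(\delta,\xi_{c+1}).
\end{equation}
\end{lemma}

\begin{proof}
Cut $B$ open along the rays $\rho_k = [v_k,2v_k]$. The result is a disc $\tilde{B}$, whose boundary contains two banks of each $\rho_k$, meeting at $v_k$. Isotope $\delta$ so that it crosses the rays transversally, and as few times as possible. Let $k_0,\dots,k_\ell$ be the indices of the rays which it meets, in order and including its two endpoints. Then $\delta$ consists of $\ell$ disjoint arcs in $\tilde{B}$, of which the $i$-th goes from $\rho_{k_{i-1}}$ to $\rho_{k_i}$.

{\em Step 1: $k_{i-1} \neq k_i$ for all $i$.} Otherwise, take an innermost arc with both ends on the same $\rho_k$. If its ends lie on the same bank (one of them may be $v_k$), pushing it across $\rho_k$ reduces the number of crossings. If they lie on opposite banks, they are at different distances from $v_k$, because $\delta$ contains no closed loop. The continuation of $\delta$ past the nearer end is then an arc enclosed by the given one. Both cases are contradictions.

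{\em Step 2: $I(\delta,\xi_j)$ is the number of $i$ such that exactly one of $k_{i-1},k_i$ is less than $j$.} The path $\xi_j$ cuts $\tilde{B}$ in two, separating the rays with index less than $j$ from the others. Arrange that each arc crosses $\xi_j$ once if its ends are separated, and not at all otherwise. The boundary of a bigon would consist of a part of $\xi_j$, which crosses no ray, and a part of $\delta$, which crosses at least one ray and never the same one twice in succession. The rays crossed then spell a nonempty reduced word in the free group $\pi_1(B \setminus \{v_0,\dots,v_m\})$. So every bigon contains a marked point, and the intersection is minimal.

{\em Step 3: the choice of $c$.} Suppose that $k_{i-1} = k_{i+1}$ for all $0<i<\ell$. Then $\delta$ meets only two of the rays. Removing the others from the interior of $B$ leaves a disc with two marked points, which contains both $\delta$ and the segment joining those points. Any two such paths are isotopic, so $\delta$ is straight, contrary to assumption. Hence there is an $i$ for which $k_{i-1},k_i,k_{i+1}$ are pairwise distinct. Renumber cyclically so that $c = k_i$ lies strictly between $k_{i-1}$ and $k_{i+1}$.

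{\em Step 4: counting.} The path $\eta_c$ also cuts $\tilde{B}$ in two. One side contains the rays with index less than $c$ and one bank of $\rho_c$, which we call the lower bank. The other side contains the upper bank and the remaining rays. Arrange that each arc crosses $\eta_c$ once if its ends are separated by it, and not at all otherwise. Counting intersection points then gives an upper bound for the left hand side of \eqref{eq:strict}. We compare it arc by arc with the right hand side, as computed in Step 2.

An arc with no end on $\rho_c$ contributes the same amount to both sides, namely $2$ if $c$ lies between its two indices, and $0$ otherwise. An arc ending at $v_c$ contributes $1$ to both sides. The remaining arcs come in pairs, one pair for each crossing of $\delta$ with $\rho_c$, and each pair contributes $2$ to the right hand side. The arcs of a pair cannot both cross $\eta_c$. If they did, one would go from the lower bank to a ray of index greater than $c$, and the other from the upper bank to a ray of index less than $c$. Their ends would alternate along $\partial\tilde{B}$, so they would intersect. Thus each pair contributes at most $2$ to the left hand side.

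For the pair found in Step 3, the far ends lie on opposite sides of $\eta_c$, so either both arcs cross $\eta_c$ or neither does. That pair therefore contributes $0$ to the left hand side, which makes the inequality strict.
\end{proof}

\section{The conclusion\label{sec:main}}

\begin{proof}[Proof of Theorem \ref{th:main}]
The straight case is Lemma \ref{th:straight}. Suppose that $\delta$ is not straight, and that $E_\delta$ contains a closed exact Lagrangian submanifold. By Lemmas \ref{th:renumber} and \ref{th:paths}, we may number the vertices so that \eqref{eq:strict} holds for some $c$. Enlarge the fibre by adding the marked points $q_0,\dots,q_m$. As explained in Section \ref{sec:lefschetz}, the total space still contains a closed exact Lagrangian submanifold.

Apply Proposition \ref{th:identity} with $r = m+1$, with $V_i = S_{\delta_i}$ for $i \leq m$ and $V_r = S_\delta$, and with $\mathcal{L}$ consisting of all the spheres $S_{\xi_j}$ and $S_{\eta_c}$. For any $1 \leq c \leq m-1$, the paths $\xi_c$, $\xi_{c+1}$, $\eta_c$ meet none of $\delta_1,\dots,\delta_m$ other than $\delta_c$ and $\delta_{c+1}$, which gives \eqref{eq:a}. By \eqref{eq:triangle}, $\tau_{V_c}V_{c+1}$ is isotopic to the sphere over $[v_{c-1},v_{c+1}]$, and each of the three paths crosses that segment once. From \eqref{eq:ks} we get $h(V_c,V_{c+1}) = 1$, as well as
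\[
\begin{array}{c|ccc}
L & h(L,V_c) & h(L,V_{c+1}) & h(L,\tau_{V_c}V_{c+1}) \\ \hline
S_{\xi_c} & 2 & 0 & 2 \\
S_{\xi_{c+1}} & 0 & 2 & 2 \\
S_{\eta_c} & 1 & 1 & 2
\end{array}
\]
So \eqref{eq:b} holds in all three cases, and \eqref{eq:identity} says that
\begin{align*}
w_r\, I(\delta,\xi_j) &= w_j && \text{for $1 \leq j \leq m$}, \\
2 w_r\, I(\delta,\eta_c) &= w_c + w_{c+1} && \text{for $1 \leq c \leq m-1$}.
\end{align*}
Since the $w_i$ are not all zero, the first line shows that $w_r \neq 0$. Substituting it into the second line and dividing by $w_r$, we find that $2I(\delta,\eta_c) = I(\delta,\xi_c) + I(\delta,\xi_{c+1})$ for every $c$. This contradicts \eqref{eq:strict}.

Finally, a Lagrangian sphere of dimension $n+1 \geq 3$ is automatically exact. Hence $E_\delta$ contains no such sphere, whereas $T^*\!S^{n+1}$ contains the zero-section.
\end{proof}

\end{document}
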